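\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Level repulsion for quantum graphs]
{Connectivity and level repulsion\\ for trivalent quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

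\subjclass[2020]{Primary 81Q35; Secondary 81Q50, 34B45, 32B20}
\keywords{Quantum graph, level spacing, secular manifold, valuation}

\begin{abstract}
Consider the Kirchhoff Laplacian on a compact metric graph with rationally
independent edge lengths. The spacings of its wave numbers have a limiting
distribution. Barra and Gaspard predicted that its density vanishes linearly
at zero when multiple eigenvalues occur in codimension $3$ in the torus of
edge phases.

We determine the order of vanishing for all graphs whose vertices have degree
$1$ or $3$. With a loop there is no repulsion. Without loops the exponent is
$1$, and the linear law holds exactly for the theta graph and for the simple
graphs whose bridges are all pendant. Every other loopless graph in the class
has a logarithmic correction. With vertices of degree $4$ the exponent itself
can drop below $1$.
\end{abstract}

\maketitle
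\tableofcontents

\section{Introduction}

\subsection{Quantum graphs}

According to Bohigas, Giannoni and Schmit \cite{BGS84}, the spectrum of a
chaotic quantum system with time reversal symmetry should fluctuate like that
of a large real symmetric random matrix. The best known feature of such spectra
is \emph{linear level repulsion}: the density of spacings between consecutive
levels vanishes to first order at zero.

Kottos and Smilansky \cite{KS99} proposed metric graphs as a testing ground for
this prediction. Give each edge $e$ of a finite connected graph $G=(V,E)$ a
length $\ell_e>0$. The \emph{Kirchhoff Laplacian} acts by $-d^2/dx^2$ on
continuous functions whose outgoing derivatives sum to zero at each vertex. We
list its eigenvalues with multiplicity as $k_j^2$, where
$0=k_0<k_1\le k_2\le\cdots$. Throughout, the lengths are linearly independent
over $\mathbb{Q}$.

The full random matrix statistics are expected only in the limit of large
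graphs (see \cite{GA04} and the survey \cite{BG26}). Level repulsion, on the
other hand, is a question about each individual graph.

\subsection{Spacing distributions}

Barra and Gaspard \cite{BG00} viewed the $k_j$ as the times at which a linear
flow on a torus meets a hypersurface, the \emph{secular manifold}. This
expresses the limiting distribution of the spacings $k_{j+1}-k_j$ as a
distribution of return times. Their method was developed by Berkolaiko and Winn
\cite{BW10} and by Colin de Verdi\`ere \cite{CdV15}. Alon and Vinzant
\cite{AV23} showed, in the wider setting of Lee--Yang polynomials, that the
distribution is absolutely continuous apart from finitely many atoms. We denote
its density by $P(s)$.

Barra and Gaspard computed that $P(s)\sim cs$ for the star with three edges.
They proposed that in general the dimension of the singular set of the secular
manifold decides the matter: codimension $3$ in the torus should give linear
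repulsion, and codimension $2$ none. This follows the parameter count of von
Neumann and Wigner \cite{vNW29}, which is valid near a conical crossing.
However, the flow is dense in the torus, so it also approaches the most
degenerate crossings, and no choice of the lengths removes them. We know of no
earlier proof of the linear law even for the tetrahedron $K_4$.

\subsection{Summary of results}

We call a connected graph \emph{trivalent} if it has at least two edges and all
its vertices have degree $1$ or $3$. These are the generic types of metric
graphs: vertices of degree $2$ do not affect the spectrum, and higher degrees
arise when edges shrink to length zero. An edge is \emph{pendant} if it ends in
a leaf. A trivalent graph is \emph{robust} if it is simple and all its bridges
are pendant. The \emph{theta graph} consists of three parallel edges.

\begin{mainthm}
Let $G$ be a trivalent graph with rationally independent edge lengths. Then
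there is a constant $c>0$ such that, as $s\to0$,
\begin{enumerate}
\item[(a)] $P(s)\to c$ if $G$ has a loop,
\item[(b)] $P(s)\sim cs$ if $G$ is robust or is the theta graph,
\item[(c)] $P(s)\sim cs\log^m(1/s)$ for some integer $m\ge1$ in all other
cases.
\end{enumerate}
\end{mainthm}

In particular, the linear law holds for every $2$-connected simple cubic graph
and every rationally independent choice of lengths. In case (c) the singular
set has codimension $3$ and the linear law nevertheless fails (see
Example~\ref{trees}). We do not compute $c$ or $m$, and we do not classify
graphs of higher degree. There the answer is different: a loopless $4$-regular
graph on three vertices has $P(s)\ge c\sqrt s$ (see Example~\ref{doubled}).

\subsection{Outline of the proof}

A theorem on volumes of subanalytic sets shows that
$P(s)\sim cs^\beta\log^m(1/s)$ (see Proposition~\ref{spacing}). It therefore
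suffices to estimate the volume of the set of phases at which two levels are
close. The lower bounds come from explicit crossings (see \S\ref{lower}).

For the upper bounds we use resolution of singularities, as is customary for
such volumes (see \cite{Ati70}). This reduces the problem to an inequality
between the orders of vanishing of the spacing $\varepsilon$ and of a Jacobian.
We treat it by linear algebra over a valued field, with a norm on differentials
of the kind studied by Temkin \cite{Tem16}.

Two nearby levels give three linear relations of size $\varepsilon$ among the
differentials of the phases (see Lemma~\ref{HF}). If the relations are
independent, the Jacobian is at most $\varepsilon^3$. If they are dependent up
to an error $\delta$, a factor $\delta$ is lost, and the main work is to recover
it (see Proposition~\ref{key}). In that case there are two solutions which are
almost orthogonal on every edge. Where they overlap, trivalence forces the
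phases close to multiples of $\pi/2$ (see Lemma~\ref{overlap}). To avoid
overlapping they have to decay, and decay by a factor $t$ costs a factor $t$ in
volume (see Proposition~\ref{decay}). On a robust graph the total cost is
strictly larger than needed, which rules out the logarithm.

\section{Graphs and secular manifolds}

In this section, we recall the secular manifold and reduce the spacing
distribution to volumes on the torus. Apart from Lemma~\ref{products} and the
expansion in Proposition~\ref{spacing}, the material is standard (see
\cite{KS99,BG00,CdV15}). Graphs are finite and connected, and may have loops
and parallel edges. We set $n:=\abs{E}$ and write $h,h'$ for the two half-edges
of an edge $e$.

\subsection{Vertex data}

For a vertex $p$, let $\Lambda_p$ be the space of real tuples $(f_p,(g_h)_h)$,
where $h$ runs over the half-edges at $p$ and $\sum_hg_h=0$. Set
$\Lambda:=\bigoplus_p\Lambda_p$, a space of dimension $2n$. For $x,y\in\Lambda$
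and $h$ at $p$, put
\[
\xi_h(x):=f_p+ig_h,\qquad
q_e(x,y):=\tfrac12\re\bigl(\bar\xi_h(x)\xi_h(y)+\bar\xi_{h'}(x)\xi_{h'}(y)\bigr).
\]
The forms $q_e$ are positive semidefinite and their sum is positive definite.
The vertex conditions give
\begin{equation}\label{lagr}
\sum_h\im\bar\xi_h(x)\xi_h(y)=0.
\end{equation}

\begin{dfn}[Secular manifolds]
For $\theta\in\TT:=(\RR/2\pi\ZZ)^E$, the space of \emph{solutions} is
\[
K(\theta):=\{x\in\Lambda\mid
\xi_h(x)=e^{i\theta_e}\bar\xi_{h'}(x)\text{ for all }e\in E\}.
\]
The \emph{secular manifold} $Z$ and its \emph{singular set} $\Delta$ consist of
the $\theta$ with $\dim K(\theta)\ge1$ and $\dim K(\theta)\ge2$, respectively.
\end{dfn}

For $k>0$, the space $K(k\ell)$ is the eigenspace of $k^2$. Here $f_p$ is the
value at $p$ and $kg_h$ is the outgoing derivative along $h$.

If $G$ has no vertex of degree $2$, then the spectrum is simple for a residual
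set of lengths by a theorem of Friedlander \cite{Fri05}. It follows that
\begin{equation}\label{simple}
\dim\Delta\le n-2,
\end{equation}
since the cone over a suitable lift of a hypersurface in $\Delta$ would contain
an open set of lengths.

\begin{lem}[Green's identity]\label{green}
If $x\in K(\theta)$ and $y\in K(\theta+\sigma)$ with $\sigma$ small, then
$\sum_e\tan(\sigma_e/2)\,q_e(x,y)=0$.
\end{lem}

\begin{proof}
The number $\zeta_e:=\bar\xi_h(x)\xi_h(y)+\bar\xi_{h'}(x)\xi_{h'}(y)$ satisfies
$\zeta_e=e^{i\sigma_e}\bar\zeta_e$. Hence
$\im\zeta_e=\tan(\sigma_e/2)\re\zeta_e$, and \eqref{lagr} applies.
\end{proof}

The following fact is special to degree $3$.

\begin{lem}[Products at a vertex]\label{products}
Let $g,g'$ be nonzero triples with sum zero in an ordered field. Then the three
products $g_jg'_j$ are not all equal.
\end{lem}

\begin{proof}
Each triple has at least two nonzero entries, so some product is nonzero. If
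all products were equal, then $\sum_j1/g_j=0$. Together with $\sum_jg_j=0$ this
gives $\sum_jg_j^2=0$, a contradiction.
\end{proof}

\subsection{Eigenphases}

Let $S$ be the real orthogonal involution of $\CC^{2n}$ with
$S\xi(x)=\bar\xi(x)$ for $x\in\Lambda$, and let $J$ exchange $h$ and $h'$. Set
$U(\theta):=e^{i\theta}JS$, where $e^{i\theta}$ acts diagonally. We call the
arguments of the eigenvalues of this unitary matrix its \emph{eigenphases}.

\begin{lem}[Local model]\label{model}
Let $\theta_0\in\TT$ and $d=\dim K(\theta_0)$. Near $\theta_0$, the eigenvectors
of $U(\theta)$ with small eigenphase span the complexification of an analytic
family of $d$-dimensional subspaces of $\Lambda$. In any analytic frame of this
family which is orthonormal for $\sum_eq_e$, the operator $-i\log U(\theta)$ is
a real symmetric matrix $M(\theta)$ with kernel $K(\theta)$. Wherever
$M(\theta)=0$,
\[
\partial M/\partial\theta_e=q_e\vert_{K(\theta)}.
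\]
\end{lem}

\begin{proof}
The antilinear involution $\xi\mapsto S\bar\xi$ has fixed space $\xi(\Lambda)$
and conjugates $U$ to $U^{-1}$. It therefore preserves each eigenspace of $U$.
On $\xi(\Lambda)$, the equation $U\xi=\xi$ defines $K(\theta)$, and the
Hermitian product is $2\sum_eq_e$ by \eqref{lagr}. The spectral projection is
analytic. The derivative follows from
$\partial U/\partial\theta_e=i\Pi_eU$, where $\Pi_e$ projects to the coordinates
$h,h'$.
\end{proof}

In particular, $Z\setminus\Delta$ is an analytic hypersurface with conormal
$\sum_eq_e(x,x)\,d\theta_e$, where $x$ spans $K(\theta)$.

\begin{cor}[Generic vanishing]\label{vanish}
Let $F\subseteq E$ and fix the phases outside $F$. For generic phases on $F$,
all solutions vanish on the edges in $F$.
\end{cor}

\begin{proof}
Near a point where $\dim K$ is minimal on this subtorus, $M$ vanishes on the
subtorus. So $q_e\vert_K=0$ for $e\in F$.
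\end{proof}

Along a line $\theta+k\ell$, the eigenphases increase with speeds between
$\min\ell_e$ and $\max\ell_e$. Their sum has speed $2L$, where
$L:=\sum_e\ell_e$. Hence a segment $0\le k\le T$ meets $Z$ exactly
$LT/\pi+O(1)$ times, counted with multiplicity $\dim K$, uniformly in $\theta$.

\subsection{Spacings and volumes}

For $\theta\notin Z$, let $\tau_\pm(\theta)$ be the least $k>0$ with
$\theta\pm k\ell\in Z$, and set $\tau:=\tau_++\tau_-$. These functions are
bounded and subanalytic. With $\vol\TT=1$, we define
\begin{align*}
W(s)&:=\vol\{\theta\notin Z\mid\tau(\theta)\le s\},\\
X_s&:=\{\theta\mid U(\theta)\text{ has at least two eigenphases in }[-s,s]\},
\end{align*}
counting eigenphases with multiplicity. The letters $c,C$ denote positive
constants, and $s$ is small.

\begin{prp}[Spacing distribution]\label{spacing}
Suppose that $G$ has no vertex of degree $2$. Then the spacings have a limiting
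distribution function $\Phi$, with $\Phi(0)=0$, and
\begin{equation}\label{volumes}
s\,d\Phi(s)=\frac\pi L\,dW(s),\qquad\vol X_s\le Cs\,\Phi(Cs).
\end{equation}
Near $0$ it has a density $P$. Either $P$ vanishes there, or
$P(s)\sim cs^\beta\log^m(1/s)$ with $\beta>-1$ and an integer $m\ge0$.
\end{prp}

\begin{proof}
Let $\varphi$ be continuous with compact support in $(0,\infty)$. The integral
of $\varphi(\tau)/\tau$ along the flow from $k_j$ to $k_{j+1}$ is
$\varphi(k_{j+1}-k_j)$. This function is Riemann integrable on $\TT$, so
equidistribution of the flow gives
\[
\lim_{N\to\infty}\frac1N\sum_{j<N}\varphi(k_{j+1}-k_j)
=\frac\pi L\int\varphi(s)\,\frac{dW(s)}s.
\]
The integral of $1/\tau$ over a segment counts its distinct intersections with
$Z$, up to a bounded error. By \eqref{simple}, almost every line misses
$\Delta$. Averaging over long segments yields $\int_\TT1/\tau=L/\pi$. So the
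limit measure has mass $1$ on $(0,\infty)$, and no mass escapes to $0$.

Set $s':=s/\min\ell_e$. For almost every $\theta\in X_s$, the segment
$\theta+[-s',s']\ell$ meets $Z$ twice. The integral of
$1_{\tau\le2s'}/\tau$ over it is then at least $1$. Integrating over $\theta$
gives the inequality in \eqref{volumes}.

By \cite{CLR00}, the volume of a globally subanalytic family of bounded sets is
a polynomial in globally subanalytic functions of the parameter and their
logarithms. So for small $s$, the function $W$ is a polynomial in $\log(1/s)$
whose coefficients are convergent Puiseux series. The same holds for
$P=\pi W'/(Ls)$, and $\beta>-1$ since $P$ is integrable.
\end{proof}

\section{Solutions over valued fields}\label{valued}

In this section, we prove the inequality behind our upper bounds (see
Theorem~\ref{jacobian}). All graphs have degrees at most $3$, and all absolute
values are non-archimedean.

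\subsection{Valued field basics}

Let $\Bbbk\supseteq\RR$ be a real closed field. Let $\KK$ be the field of Hahn
series over $\Bbbk$ with exponents in a nonzero subgroup of $\RR$. It has an
absolute value $\abs{\cdot}=\exp(-\operatorname{ord})$, a valuation ring $\OO$
and residue field $\Bbbk$. Units with positive residue are squares. The absolute
value extends to $\KK[i]$ by $\abs{x+iy}=\max\{\abs x,\abs y\}$. We write $O(t)$
for an element of absolute value at most $t$.

A \emph{lattice} $B\subseteq\KK^d$ is the $\OO$-span of a basis. Its
\emph{volume} is the largest absolute value of a determinant of $d$ of its
elements. For $B'\subseteq B$, set $[B:B']:=\vol B/\vol B'$. By the elementary
divisor theorem, this index depends only on the module $B/B'$ and does not
increase on passing to a quotient.

Fix $\RR$-linear derivations $D_1,\dots,D_n$ of $\KK$ such that
$\abs{D_j\varphi}\le\abs\varphi$ for all $\varphi$. Fix also \emph{phases}
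$z_e\in\KK[i]$ with $z_e\bar z_e=1$. We think of $z_e$ as $e^{i\theta_e}$ and
set
\[
D_j\theta_e:=D_jz_e/(iz_e),\qquad d\theta_e:=(D_j\theta_e)_j\in\OO^n.
\]
For a set $F$ of edges, let $\norm{d\theta_F}$ be the largest absolute value of
a maximal minor of the matrix with rows $d\theta_e$, $e\in F$, and set
$\norm{d\theta_\emptyset}:=1$. By Laplace expansion,
\begin{equation}\label{submult}
\norm{d\theta_{F\sqcup F'}}\le\norm{d\theta_F}\,\norm{d\theta_{F'}}
\le\norm{d\theta_F}.
\end{equation}

\begin{dfn}[Approximate solutions]
Let $t\in\abs{\KK^*}$ with $t<1$. A \emph{$t$-solution} is an element
$x\in\Lambda\otimes\KK$ with $\max_h\abs{\xi_h(x)}=1$ such that $f_p=0$ at all
vertices of degree $2$ and
\begin{equation}\label{approx}
\xi_h(x)=z_e\bar\xi_{h'}(x)+O(t)
\end{equation}
for all edges $e$. Its \emph{amplitude} on $e$ is
$a_e:=\max\{\abs{\xi_h(x)},t\}$, which is the same for $h$ and $h'$. We write
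$a_p$ for the largest amplitude of an edge at $p$.
\end{dfn}

For $t$-solutions $x,y$ and either half-edge $h$ of $e$,
\begin{equation}\label{half}
q_e(x,y)=\re\bar\xi_h(x)\xi_h(y)+O(t).
\end{equation}
We call a derivation $D$ \emph{$t$-small} if $\abs{D\varphi}<1$ whenever
$\abs\varphi\le1$, and $\abs{D\varphi}<t$ whenever $\abs\varphi\le t$.

\begin{lem}[Hellmann--Feynman relations]\label{HF}
Let $x,y$ be $t$-solutions and $D$ a real linear combination of the $D_j$. Then
$\abs{\sum_eq_e(x,y)D\theta_e}\le t$. The inequality is strict if $D$ is
$t$-small.
\end{lem}

\begin{proof}
Apply $D$ to \eqref{approx} for $y$, multiply by the conjugate of
\eqref{approx} for $x$, and take imaginary parts. With \eqref{half} this gives
\[
\im\bar\xi_h(x)\xi_h(Dy)+\im\bar\xi_{h'}(x)\xi_{h'}(Dy)
=q_e(x,y)D\theta_e+\text{error}.
\]
Each error term is bounded by the derivative of an element $O(t)$, or by $t$
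times the derivative of an element $O(1)$. Now sum over $e$ and use
\eqref{lagr}.
\end{proof}

\begin{lem}[Truncation]\label{trunc}
Let $x$ be a $t$-solution on $G$ and $t\le\sigma<1$. Let $H$ be a component of
the subgraph formed by the edges with $a_e>\sigma$, containing an edge of
amplitude $1$.
\begin{enumerate}
\item[(a)] A vertex of odd degree in $H$ has all its edges in $H$. At a vertex
$p$ of degree $2$ in $H$, both edges of $H$ have amplitude $a_p$. There is such
a vertex if $H\ne G$.
\item[(b)] If $\sigma=t$, then $x$ restricts to a $t$-solution on $H$ after its
coordinates are changed by $O(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_hg_h=0$, the largest amplitude at a vertex other than a leaf occurs
at least twice. This gives (a). In (b), at a vertex that loses a half-edge $h$,
both $f_p$ and $g_h$ are $O(t)$.
\end{proof}

\subsection{Decay of a solution}

In this subsection, we bound the volume of the phases which allow a solution to
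decay from $1$ to $t$.

\begin{prp}[Cost of decay]\label{decay}
Let $H$ be a connected loopless graph with $d\ge1$ vertices of degree $2$. Let
$x$ be a $t$-solution on $H$ with all $a_e>t$, and let $a_{e_0}=1$. Then for
every set $F$ of edges of $H$ with $e_0\notin F$,
\[
\norm{d\theta_F}\le t\prod_{e\notin F\cup\{e_0\}}\frac{a_e}t,
\]
the product being over edges of $H$. The inequality is strict if $H$ is simple
and $d\ge2$.
\end{prp}

\begin{proof}
\emph{Step 1: a product over the vertices.}
At a vertex $p$ of degree $3$, number the half-edges so that
$\abs{g_1}=\abs{g_2}\ge\abs{g_3}$. Changing $x$ by $O(t)$, we may assume that
$\abs f,\abs{g_1}\ge t$. The amplitudes at $p$ are $a_p,a_p,a_3$. Set
\[
r_p:=\frac{a_3}{a_p}\le1,\qquad
\kappa_p:=\frac{\abs f\abs{g_1}^2}{a_p^2a_3}\le1.
\]
Let $B_p\subseteq\Lambda_p\otimes\KK$ be the lattice given, in the coordinates
$\dot f,\dot g_1,\dot g_3$, by
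\[
\abs{\dot f}\le\abs f,\qquad\abs{\dot g_1}\le\abs{g_1},\qquad
\abs{\dot g_3}\le r_p\abs{g_1}.
\]
A leaf has the single coordinate $f$, and a vertex of degree $2$ has the single
coordinate $g_1$. There we let $B_p$ be the ball of radius $a_p$ and set
$\kappa_p:=1$. We set $r_p:=1$ at a leaf and $r_p:=t/a_p$ in degree $2$.

The lattice $B:=\bigoplus_pB_p$ contains $x$ and all $D_jx$. It also contains
the lattice $B^0=\bigoplus_pB_p^0$ of vectors with all coordinates $O(t)$. Put
$w_e:=t/a_e$, and write also $w_h$ for $w_e$. At every vertex,
\begin{equation}\label{box}
[B_p:B_p^0]\prod_{h\text{ at }p}w_h=\kappa_pr_p.
\end{equation}
Define $\KK$-valued linear forms $\rho_h,\alpha_h$ by
\[
\xi_h(\dot x)/\xi_h(x)=\rho_h(\dot x)+i\alpha_h(\dot x),
\qquad\text{so that}\quad
\rho_h=\frac{f\dot f+g_h\dot g_h}{f^2+g_h^2}.
\]
Differentiating \eqref{approx} shows that, on $\dot x=D_jx$,
\[
\rho_h-\rho_{h'}=O(w_e),\qquad\alpha_h+\alpha_{h'}=D_j\theta_e+O(w_e).
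\]
Let $B'\subseteq B$ be the sublattice defined by the first of these conditions
for all $e$. Let $\alpha:=(\alpha_h+\alpha_{h'})_e$, and let $\Omega$ be the
lattice of vectors whose $e$th entry is $O(w_e)$. Then
$\Theta:=\alpha(B')+\Omega$ contains the vectors $(D_j\theta_e)_e$. Hence
\[
\norm{d\theta_F}\prod_{e\notin F}w_e\le\vol\Theta.
\]
As $w_{e_0}=t$, it suffices to show that $\vol\Theta\le t^2$, with strict
inequality in the stated case.

We have $B^0+\OO x\subseteq B'$, $\alpha(B^0)\subseteq\Omega$ and
$\alpha(x)=0$. Therefore
\begin{equation}\label{index}
[\Theta:\Omega]\le[B':B^0+\OO x]=t\,[B':B^0].
\end{equation}
Choose a total order of the vertices. Let $I_p$ be the set of half-edges at $p$
that lead to later vertices. If an element of $B'$ vanishes at all vertices
after $p$, then its component at $p$ lies in
\[
B'_p:=\{\dot x\in B_p\mid\rho_h(\dot x)=O(w_h)\text{ for all }h\in I_p\}.
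\]
Thus $\vol B'\le\prod_p\vol B'_p$. Let $\mu_p$ be the volume of the lattice in
$\KK^{I_p}$ generated by $(\rho_h)_{h\in I_p}(B_p)$ and the vectors with entries
$O(w_h)$. Then $[B_p:B'_p]=\mu_p/\prod_{h\in I_p}w_h$. Every edge has exactly one
half-edge in some $I_p$. So \eqref{box} and \eqref{index} give
\begin{equation}\label{product}
\vol\Theta\le t\prod_pc_p,\qquad c_p:=\kappa_pr_p/\mu_p.
\end{equation}

\emph{Step 2: the local factors.} We claim that
\begin{enumerate}
\item[(i)] $c_p\le\kappa_pr_p$ if $\abs{I_p}\le1$,
\item[(ii)] $c_p\le1$ if $\abs{I_p}=2$,
\item[(iii)] $c_p\le1/\kappa_p$ if $\abs{I_p}=3$,
\item[(iv)] $c_p\le r_p$ if some half-edge at $p$ of amplitude $a_p$ is not in
$I_p$.
\end{enumerate}
Since $\rho_h(x)=1$ for all $h$, we have (i). In degree $2$ the same fact gives
$\mu_p\ge w_h=r_p$ when $\abs{I_p}=2$. This settles the vertices of degree at
most $2$.

In degree $3$, the three numerators of $\rho=(\rho_1,\rho_2,\rho_3)$ have
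determinant
\[
-f(g_1g_2+g_2g_3+g_3g_1)=\tfrac12f(g_1^2+g_2^2+g_3^2).
\]
Its absolute value is $\abs f\abs{g_1}^2$. So $\vol\rho(B_p)=\kappa_p^2r_p$,
which gives (iii). It remains to treat $\abs{I_p}=2$.

Suppose that $\abs f\ge\abs{g_1}$. Then $r_p=1$, $\kappa_p=\abs{g_1/f}^2$, and
$\rho_h=\dot f/f+O(\kappa_p)$ on $B_p$. So $\rho(B_p)$ lies in the lattice
generated by $(1,1,1)$ and the vectors with entries $O(\kappa_p)$. Both lattices
have volume $\kappa_p^2$, so they agree. Hence $\mu_p\ge\kappa_p$ and
$c_p\le1=r_p$.

Suppose that $\abs f<\abs{g_1}$. The vector
$(\dot f,\dot g_1,\dot g_3)=(0,g_1,0)$ has $\abs{\rho_1}=\abs{\rho_2}=1$ and
$\rho_3=0$. If $3\in I_p$, then $\mu_p\ge1$ and $c_p\le r_p$. A vector
$(0,0,\dot g_3)$ with $\abs{\dot g_3}=r_p\abs{g_1}$ has $\rho_1=0$ and
$\abs{\rho_2}=r_p$. If $I_p=\{1,2\}$, then $\mu_p\ge r_p$ and $c_p\le1$. In this
last case the hypothesis of (iv) means that $r_p=1$. The claim follows.

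\emph{Step 3: the order.}
For $t\le\sigma<1$, let $H_\sigma$ be the component containing $e_0$ of the
subgraph of edges with $a_e>\sigma$. It equals $H$ for $\sigma$ close to $t$.
Let $V_\sigma$ be the set of vertices of degree $2$ in $H_\sigma$. By
Lemma~\ref{trunc}, this set is nonempty, and $r_pa_p\le\sigma<a_p$ for
$p\in V_\sigma$.

Start from a root $p_0$ and list the vertices as in Prim's algorithm: the next
vertex is reached along an edge of largest amplitude among those that leave the
vertices listed so far. Each $p\ne p_0$ has $\abs{I_p}\le2$, so $c_p\le1$. While
$H_\sigma$ is partly listed, only edges of amplitude greater than $\sigma$ are
used. So every vertex of $H_\sigma$ but the first is reached along an edge of
$H_\sigma$.

Let $j(\sigma)$ be the number of vertices of $V_\sigma$ other than the first
vertex of $H_\sigma$. Let $V'$ be the set of vertices counted in this way for
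some $\sigma$. By (iv), $c_p\le r_p$ for $p\in V'$. Moreover,
\[
\prod_{p\in V'}r_p\le\exp\Bigl(-\int_t^1j(\sigma)\,\frac{d\sigma}\sigma\Bigr).
\]
By \eqref{product}, it now suffices to arrange the following.
\begin{enumerate}
\item[(A)] We have $j\ge1$ throughout. If $H$ is simple and $d\ge2$, then
$j\ge2$ near $t$.
\item[(B)] Either $c_{p_0}\le1$, or $c_{p_0}c_p\le r_p$ for some $p\ne p_0$.
\end{enumerate}

Suppose first that all $\abs{V_\sigma}\ge2$, and that $H$ is not a simple graph
with $d=2$. Then any root of degree $2$ satisfies (A) and (B).

Otherwise, let $H^*$ be the smallest $H_\sigma$ with $\abs{V_\sigma}=1$, or $H$
if there is none. It has $d^*\le2$ vertices of degree $2$, and it is simple if
$d^*=2$. So $H^*$ is not a cycle, and it has $k\ge2$ vertices of odd degree.
Among these choose a root $p_0$ with $\kappa_{p_0}$ maximal. If
$H_\sigma\supseteq H^*$, then $j(\sigma)=\abs{V_\sigma}$. For the other $\sigma$
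we have $\abs{V_\sigma}\ge2$. This proves (A).

For (B), we may assume that $\abs{I_{p_0}}=3$ and $\kappa_{p_0}<1$. Then all $k$
vertices have degree $3$. By (i) and (iii), it suffices that one of them has
$\abs{I_p}\le1$. If none does, then counting the edges of $H^*$ gives
$2k+1\le3k/2+d^*$. Hence $k=d^*=2$, and $H$ is $K_4$ minus an edge. Here two
edges at $p_0$ have amplitude $a_{p_0}$, and one of them leads to a vertex of
degree $2$. We may list that vertex second and the other vertex $p$ of degree
$3$ third. Then $\abs{I_p}=1$.
\end{proof}

\begin{cor}[Decay on trivalent graphs]\label{decay2}
Let $x$ be a $t$-solution on a loopless trivalent graph $G$, and let
$a_{e_0}=1$. Suppose that $E':=\{e\mid a_e>t\}$ misses at least two edges. Then
for $F\subseteq E'\setminus\{e_0\}$,
\[
\norm{d\theta_F}\le t\prod_{e\in E'\setminus(F\cup\{e_0\})}\frac{a_e}t.
\]
The inequality is strict if $G$ is robust.
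\end{cor}

\begin{proof}
Apply Lemma~\ref{trunc} and Proposition~\ref{decay} to the component $H$ of $E'$
containing $e_0$, and use \eqref{submult} for the other edges. If $H$ has only
one vertex of degree $2$, then the third edge at that vertex is a bridge. In a
robust graph it is pendant, and so it is the only edge outside $H$. This is
excluded by hypothesis.
\end{proof}

\subsection{Pairs of solutions}

In this subsection, $G$ is trivalent and $u_+,u_-$ are $\varepsilon$-solutions
whose residues are linearly independent. Superscripts indicate the solution to
which a coordinate belongs, and $\abs{g_p}:=\max_{h\text{ at }p}\abs{g_h}$.

Let $u,v$ be $\delta$-solutions with $q_e(u,v)=O(\delta)$ for all $e$. Then at
every vertex $p$,
\begin{equation}\label{vertex}
\abs{f_p^u}\abs{f_p^v}\le\delta,\qquad\abs{g_p^u}\abs{g_p^v}\le\delta.
\end{equation}
Indeed, $f_p^uf_p^v+g_h^ug_h^v=O(\delta)$ by \eqref{half}. If the second
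inequality failed, then the residues of the normalized triples $g^u$ and $g^v$
would contradict Lemma~\ref{products}. The first inequality follows from the
second.

\begin{lem}[Normal form]\label{normal}
The module $\OO u_++\OO u_-$ has a basis $u,v$ of $\varepsilon$-solutions such
that the vectors
\[
Q_e:=\bigl(q_e(u,u),\,q_e(v,v),\,q_e(u,v)\bigr),\quad e\in E,
\]
generate $\OO^2\oplus\{\varphi\mid\abs\varphi\le\delta_0\}$, where
$\delta_0:=\max_e\abs{q_e(u,v)}$.
\end{lem}

\begin{proof}
Choose $u,v$ orthonormal for $\sum_eq_e$. Suppose that the residue of every
$q_e$ is a scalar matrix in this basis. Then \eqref{vertex} applies to $u,v$ and
to $u+v,u-v$ with some $\delta<1$. This forces the residues of $u$ and $v$ to
vanish, a contradiction.

So some $q_e$ has a discriminant which is a unit with positive residue. An
orthogonal change of basis over $\OO$ diagonalizes it. The span of the $Q_e$
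then contains $(1,1,0)$ and a vector $(\lambda,\lambda',0)$ with
$\lambda-\lambda'$ a unit. Hence it contains $\OO^2\oplus0$.
\end{proof}

Fix such a basis and set $\delta:=\max\{\delta_0,\varepsilon\}$. For the next
two statements assume that $\delta<1$. Let $a_e$ and $b_e$ be the amplitudes of
$u$ and $v$ as $\delta$-solutions.

\begin{lem}[Overlaps]\label{overlap}\
\begin{enumerate}
\item[(a)] Suppose that $a_pb_p>\delta$. Then $p$ has degree $3$ and, up to
exchanging $u$ and $v$,
\[
\abs{g_p^u}\le\delta/b_p<a_p=\abs{f_p^u},\qquad
\abs{f_p^v}\le\delta/a_p<b_p=\abs{g_p^v}.
\]
We then call $u$ \emph{flat} at $p$. All edges at $p$ have $a_e=a_p$, and at
least two have $b_e=b_p$.
\item[(b)] Every edge satisfies $\norm{d\theta_e}\le\delta/(a_eb_e)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), both $a_p$ and $b_p$ exceed $\delta$. So
$a_p=\max\{\abs{f^u_p},\abs{g^u_p}\}$, and likewise for $b_p$. The claims follow
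from \eqref{vertex}.

In (b), we may assume that $\eta:=\delta/(a_eb_e)<1$. By (a), at either end of
$e$ the real or the imaginary part of $\xi_h(u)$ is $O(\delta/b_e)$. By
\eqref{approx}, one of $\re z_e$ and $\im z_e$ is then $O(\eta)$, and the other
is a unit. Differentiating the former gives the claim.
\end{proof}

We call two edges \emph{pivots} if the first two coordinates of their vectors
$Q_e$ form a basis of $\OO^2$. Such edges exist by Lemma~\ref{normal}.

\begin{prp}[Almost orthogonal pairs]\label{key}
Suppose that $G$ is loopless and is not the theta graph. Then there are pivots
$e_u,e_v$ such that, for every third edge $e_*$,
\[
\norm{d\theta_F}\le\delta,\qquad F:=E\setminus\{e_u,e_v,e_*\}.
\]
The inequality is strict if $G$ is robust.
\end{prp}

\begin{proof}
Among the edges with $a_e=1$, choose $e_u$ with $b_e$ minimal. Among those with
$b_e=1$, choose $e_v$ with $a_e$ minimal. If these two sets of edges differ,
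then $b_{e_u}a_{e_v}<1$, and $e_u,e_v$ are pivots. If the sets agree, then any
pair of pivots meets the minimality requirements, and we take such a pair. Set
\[
t':=\max\{b_{e_*},b_{e_u}\},\qquad
t:=\max\{a_{e_*},a_{e_v},\delta/t'\},\qquad\eta:=\frac\delta{tt'}.
\]
Then $\delta\le t,t'\le1$ and $\eta\le1$. Consider
\[
E_u:=\{a_e>t\},\qquad E_v:=\{b_e>t'\},\qquad R:=\{a_e\ge t,\ b_e\ge t'\}.
\]
The sets $(F\cap E_u)\setminus R$, $(F\cap E_v)\setminus R$ and $F\cap R$ are
disjoint. Since $E_u$ misses $e_v$ and $e_*$, Corollary~\ref{decay2} gives
\[
\norm{d\theta_{(F\cap E_u)\setminus R}}\le t\prod_{e\in F\cap R}\frac{a_e}t.
\]
For $t=1$ this is trivial. Multiply it by the analogous bound for $v$, and by
the bounds of Lemma~\ref{overlap}(b) for $e\in F\cap R$. We obtain
\begin{equation}\label{combined}
\norm{d\theta_F}\le tt'\eta^{\abs{F\cap R}}=\delta\,\eta^{\abs{F\cap R}-1}.
\end{equation}
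The inequality is strict if $G$ is robust and $tt'<1$. This proves the
proposition if $\eta=1$.

Assume now that $\eta<1$. Then $t=\max\{a_{e_*},a_{e_v}\}$, and the situation is
symmetric in $u$ and $v$. The set $R$ contains $e_v$ if $t=a_{e_v}$, it contains
$e_u$ if $t'=b_{e_u}$, and otherwise it contains $e_*$. By
Lemma~\ref{overlap}(a), each vertex $p$ of $R$ lies on two edges with amplitudes
$(a_p,b_p)$, and these belong to $R$. By \eqref{combined}, only two cases
remain:
\begin{enumerate}
\item[(1)] $F\cap R=\emptyset$;
\item[(2)] $G$ is robust and $\abs{F\cap R}=1$.
\end{enumerate}
In case (1), $R$ is a cycle of length $2$ or $3$, since $G$ is not the theta
graph. In case (2), it is a cycle of length $3$ or $4$. In both cases
$(a_e,b_e)$ is constant on $R$, and $R$ contains at least two of $e_u,e_v,e_*$.
By symmetry we may assume that $e_v\in R$. Then $b_e=1$ on $R$.

Let $p$ be a vertex of $R$, with third edge $e\notin R$. If $b_e=1$, then
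$a_e\ge a_{e_v}$ by the choice of $e_v$, and $e$ would lie in $R$. So $b_e<1$.
Hence $u$ is flat at $p$ and $a_e=a_p$. By the choice of $e_u$, it follows that
$e_u\notin R$. Thus $R$ contains $e_v$ and $e_*$. It is a double edge in case
(1) and a triangle in case (2). In particular, case (1) does not occur if $G$ is
robust.

At the vertices of $R$ we have $\abs{g^u_p}\le\delta<\abs{f_p^u}$. Taking norms
in \eqref{approx} gives $(f^u_p)^2=(f^u_{p'})^2+O(\delta a_p)$ for any two of
them. So $f^u_{p'}=\pm f^u_p+O(\delta)$.

Delete the edges of $R$, so that its vertices become leaves, and set $g^u=0$
there. Choose such a leaf $p$ in the component of $e_u$, and a second one $p'$.
They are not adjacent, since $G$ is not the theta graph in case (1) and is
simple in case (2). Identify $p$ and $p'$ to a vertex of degree $2$. Give its
half-edges the values $\xi=if_p^u$ and $\xi=-if_p^u$, and multiply the phases of
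its two edges by $i$ and $\mp i$ accordingly. This does not change any
$d\theta_e$.

The component of $e_u$ is now a loopless graph with a vertex of degree $2$ and a
$\delta$-solution. All its edges other than $e_u$ lie in $F$. Apply
Lemma~\ref{trunc} and Proposition~\ref{decay} to it with threshold $\delta$,
omitting only the edge $e_u$. Together with Lemma~\ref{overlap}(b) for
$F\cap R$, this gives $\norm{d\theta_F}\le\delta\,\eta^{\abs{F\cap R}}$, as
required in both cases.
\end{proof}

\begin{thm}[Jacobian bound]\label{jacobian}
Let $G$ be a trivalent graph with $n$ edges which has two
$\varepsilon$-solutions with linearly independent residues.
\begin{enumerate}
\item[(a)] We have $\norm{d\theta_E}\le\varepsilon^2$.
\item[(b)] If $G$ is loopless and is not the theta graph, then
$\norm{d\theta_E}\le\varepsilon^3$.
\end{enumerate}
Suppose that a nontrivial real linear combination $D$ of the $D_j$ is
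$\varepsilon$-small. Then (a) is strict, and (b) is strict if $G$ is robust.
\end{thm}

\begin{proof}
Let $\omega_1,\omega_2,\omega_3\in\KK^n$ be the three components of
$\sum_eQ_e\,d\theta_e$. By Lemma~\ref{HF}, their entries are $O(\varepsilon)$.
In the square matrix with rows $d\theta_e$, replace the rows of two pivots
$e_u,e_v$ by $\omega_1,\omega_2$. This multiplies the determinant by a unit, so
\begin{equation}\label{two}
\norm{d\theta_E}\le\varepsilon^2\norm{d\theta_{E\setminus\{e_u,e_v\}}}.
\end{equation}
This proves (a). If $\delta_0\le\varepsilon$, then (b) follows from \eqref{two}
and Proposition~\ref{key}.

Otherwise $\delta=\delta_0$. Reduce the $Q_e$ modulo $Q_{e_u}$ and $Q_{e_v}$. By
Lemma~\ref{normal}, some edge $e_*$ has
$\abs{\det(Q_{e_u},Q_{e_v},Q_{e_*})}=\delta$. Replacing these three rows by
$\omega_1,\omega_2,\omega_3$ gives
\begin{equation}\label{three}
\delta\,\norm{d\theta_E}\le
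\varepsilon^3\norm{d\theta_{E\setminus\{e_u,e_v,e_*\}}}.
\end{equation}
This proves (b) directly if $\delta=1$, and by Proposition~\ref{key} if
$\delta<1$.

If $G$ is robust and $\delta<1$, then Proposition~\ref{key} makes (b) strict.
For the remaining claims, make a real change of columns so that one column
belongs to $D$. In that column the $\omega_j$ have absolute value less than
$\varepsilon$, and the $d\theta_e$ less than $1$. So the determinants used for
\eqref{two} and \eqref{three} have absolute value less than $\varepsilon^2$ and
$\varepsilon^3$, respectively.
\end{proof}

\section{Small spacings}

In this section, we return to the real torus, bound $W(s)$ from above and
$\vol X_s$ from below, and deduce the Main Theorem.

\subsection{Upper bounds}

\begin{prp}[Volume of short spacings]\label{upper}
Let $G$ be trivalent. Then $W(s)\le Cs^2$. If $G$ is loopless and is not the
theta graph, then $W(s)\le Cs^3\log^{n-1}(1/s)$. If $G$ is robust, then
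$W(s)\le Cs^3$.
\end{prp}

\begin{proof}
The closure $Y\subseteq\TT\times\RR^2$ of the graph of $(\tau_+,\tau_-)$ is a
compact subanalytic set of dimension $n$. On it, $\theta\pm\tau_\pm\ell\in Z$.
By the uniformization theorem \cite[Thm.~0.1]{BM88}, it is the image of a
compact real analytic manifold of dimension $n$. We discard the components on
which the Jacobian of $\theta$ vanishes identically, as they map to null sets in
$\TT$. On the others, $\tau_+$ and $\tau_-$ are not identically zero.

By resolution of singularities \cite{Hir64}, what remains is covered by finitely
many analytic maps from neighborhoods of $[-1,1]^n$, on which $\tau_+$,
$\tau_-$, $\tau$ and the Jacobian of $\theta$ are monomials times nowhere
vanishing functions. Write
\[
\tau=\text{unit}\cdot y^N,\qquad
y_1\cdots y_n\det(\partial\theta/\partial y)=\text{unit}\cdot y^\nu,
\]
where all $\nu_i\ge1$. Since $0\le\tau_\pm\le\tau$, the monomial $y^N$ divides
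$\tau_\pm$. The contribution of such a chart to $W(s)$ is at most
\begin{equation}\label{integral}
C\int_{y\in(0,1)^n,\ y^N\le Cs}y^\nu\,\frac{dy_1\cdots dy_n}{y_1\cdots y_n}.
\end{equation}
Suppose that $\nu_i\ge\lambda N_i$ for all $i$, with equality for at most
$r\ge1$ indices. Then \eqref{integral} is at most $Cs^\lambda\log^{r-1}(1/s)$.
Indeed, it is a multiple of the probability that a sum of independent
exponential variables with rates $\nu_i/N_i$ exceeds $\log(1/(Cs))$.

Let $I=\{i\}$ or $I=\{i,j\}$, where $N$ is positive on $I$. The field of germs
of real meromorphic functions in the other variables can be ordered. Let $\Bbbk$
be a real closure of it. Give $y_i$ order $1$ and $y_j$ order $\sqrt2$. Taylor
expansion embeds the analytic germs at $0$ in the field $\KK$ of Hahn series
over $\Bbbk$ with exponents in $\ZZ$ or $\ZZ+\sqrt2\,\ZZ$, respectively. Set
$D_k:=y_k\partial/\partial y_k$ for $k\in I$, and $D_k:=\partial/\partial y_k$
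otherwise. These derivations extend termwise to $\KK$ and do not increase
absolute values. With $z_e:=e^{i\theta_e}$ and $\varepsilon:=\abs\tau<1$, we are
in the setting of \S\ref{valued}, and
\[
\varepsilon=\abs{y^N},\qquad\norm{d\theta_E}=\abs{y^\nu}.
\]

The square linear systems defining $K(\theta\pm\tau_\pm\ell)$ have vanishing
determinant. So they have nonzero solutions $u_\pm$ over $\KK$. After scaling,
these are $\varepsilon$-solutions. The proof of Lemma~\ref{green} is valid over
$\KK$ and gives $\sum_e\ell_eq_e(u_+,u_-)=O(\varepsilon^2)$. Thus the residues
of $u_\pm$ are orthogonal for a positive definite form, and so they are
independent.

For $I=\{i\}$, Theorem~\ref{jacobian} gives $\nu_i\ge\lambda N_i$, with
$\lambda=2$ in case (a) and $\lambda=3$ in case (b). For $I=\{i,j\}$, the
derivation $N_jD_i-N_iD_j$ kills the terms of order $0$ and those of order
$N_i+\sqrt2N_j$. So it is $\varepsilon$-small. In case (a), and in case (b) for
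robust $G$, the strict inequality shows that $\nu_i=\lambda N_i$ holds for at
most one index. The three bounds follow.
\end{proof}

\subsection{Lower bounds}\label{lower}

In this subsection, we construct crossings which account for the volumes in the
Main Theorem.

\begin{lem}[Marked points]\label{marked}
Let $H$ be obtained by subdividing one edge of a connected graph whose degrees
are $1$ or $3$. Then the torus of $H$ contains an analytic submanifold of
codimension $2$ on which $K$ is a line, whose elements have $f=0$ at the new
vertex. The same holds with $g=0$ in place of $f=0$.
\end{lem}

\begin{proof}
Consider the graph before its edge $e$ is subdivided. Along a circle in the
direction of $\theta_e$, the determinant of $U$ winds twice. So every such
circle meets $Z$. By \eqref{simple} and Sard's theorem, one of them meets
$Z\setminus\Delta$ transversally. Near this point of $Z$, the solution $x$
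depends analytically on $\theta$ and has $q_e(x,x)\ne0$.

Now write $\theta_e=\theta'+\theta''$. Subdivision does not change $K$, and one
half-edge at the new vertex carries the value $e^{i\theta'}\bar\xi_h(x)\ne0$.
Choose $\theta'$ analytically so that this value is imaginary, or real.
\end{proof}

\begin{lem}[Degenerate crossings]\label{log}
Let $Y_4\subseteq Y_2\subseteq\TT$ be germs of analytic submanifolds of
codimensions $4$ and $2$. Let $u$ be a nowhere zero analytic section of $K$ on
$Y_2$. Suppose that on $Y_4$ the space $K$ has a basis $u,v$ with $q_e(u,v)=0$
for all $e$, and that $\sum_eq_e(v,v)\,d\theta_e$ is nonzero on the tangent
space of $Y_2$. Then $\vol X_s\ge cs^3\log(1/s)$.
\end{lem}

\begin{proof}
In Lemma~\ref{model}, choose a frame whose first vector is proportional to $u$
on $Y_2$. Then $M_{11}=M_{12}=0$ on $Y_2$. At points of $Y_4$ we have $M=0$,
$dM_{12}=0$ and $dM_{11}\ne0$, and $dM_{22}$ is nonzero along $Y_2$. So there
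are coordinates with
\[
y_1=M_{11},\quad y_2=M_{22},\quad Y_2=\{y_1=y_3=0\},\quad
Y_4=\{y_1=\dots=y_4=0\}.
\]
Write $M_{12}=y_1\varphi_1+y_3\varphi_3$. Then $\varphi_3$ vanishes on $Y_4$,
and hence
\[
\norm M\le C\bigl(\abs{y_1}+\abs{y_2}+y_3^2+\abs{y_3y_4}\bigr).
\]
The set where $\abs{y_1},\abs{y_2},\abs{y_3y_4}\le cs$ and
$\abs{y_3}\le\abs{y_4}$ lies in $X_s$ and has the claimed volume.
\end{proof}

\begin{prp}[Existence of crossings]\label{crossings}
Let $G$ be trivalent and different from the theta graph.
\begin{enumerate}
\item[(a)] If $G$ has a loop, then $\vol X_s\ge cs^2$.
\item[(b)] If $G$ is loopless, then $\Delta$ contains a submanifold of
codimension $3$, and $\vol X_s\ge cs^3$.
\item[(c)] If $G$ is loopless and not robust, then $\vol X_s\ge cs^3\log(1/s)$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Give the loop phase $0$. Then a solution is supported on it. Modulo this
solution, $K$ is the solution space of the graph with the loop deleted. So
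$\dim K=2$ on a submanifold of codimension $2$. By Lemma~\ref{model}, a tube of
radius $cs$ around a piece of it lies in $X_s$.

(b) Identify all leaves of $G$, if there are any, to one vertex $\infty$. The
resulting graph is loopless. One of its end blocks has a vertex other than
$\infty$ which is not a cut vertex. This vertex has degree $3$, so the block is
neither an edge nor a cycle. It therefore contains a union $H$ of three
internally disjoint paths with common ends.

Give phase $\pi/2$ to the edges of $H$ that are pendant in $G$, phase $0$ to the
other edges of $H$, and generic phases to the rest. By Corollary~\ref{vanish},
solutions vanish outside $H$. The edges of phase $0$ make $f$ constant on the
connected graph $H-\infty$. This constant is zero. Indeed, since $G$ is not the
theta graph, some vertex of $H-\infty$ lies on a pendant edge of $H$ or on an
edge outside $H$.

So $K$ is the plane of flows on $H$, and $q_e$ is the square of the flow through
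$e$. The three paths give three independent quadratic forms. By
Lemma~\ref{model}, $M$ is a submersion to the symmetric $2\times2$ matrices, and
the claims follow.

(c) Suppose that $G$ has a bridge which is not pendant. Lemma~\ref{marked}
applies to its two sides. It gives submanifolds $C_1,C_2$ of their tori, with
solutions $u,v$ that vanish at the ends of the bridge and so extend by zero to
$G$. Let $Y_2$ be defined by $C_1$, and $Y_4$ by $C_1$ and $C_2$. By
Corollary~\ref{vanish} for the bridge, $K$ is spanned by $u,v$ at some point of
$Y_4$, and hence at nearby points of $Y_4$. The supports of $u$ and $v$ are
disjoint, and the phases on the support of $v$ are free on $Y_2$. So
Lemma~\ref{log} applies.

Otherwise $G$ has a double edge. Let $Y_2$ be the set where its two phases are
$0$. There the flow around the double edge is a solution $u$, with $f^u=0$.
Modulo $u$, the space $K$ is the solution space of the graph in which the double
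edge is shrunk to a vertex of degree $2$. Let $Y_4\subseteq Y_2$ be given by
Lemma~\ref{marked}, with $g=0$ at that vertex. The corresponding solution lifts
to a solution $v$ with $g^v=0$ on the double edge. Then $q_e(u,v)=0$ for all
$e$, and Lemma~\ref{log} applies again.
\end{proof}

\subsection{Asymptotics}

One graph has been left aside so far.

\begin{lem}[Theta graph]\label{theta}
For the theta graph, $W(s)\le Cs^3$ and $\vol X_s\ge cs^3$.
\end{lem}

\begin{proof}
The reflection exchanging the two vertices splits $K$ into even and odd
solutions. They satisfy $\xi_h\in e^{i\theta_e/2}\RR$ and
$\xi_h\in ie^{i\theta_e/2}\RR$, respectively. If both kinds occur, then
Lemma~\ref{products} shows that one of the two solutions has $g=0$. Then the
phases are all $0$ or all $\pi$. If there are two independent even solutions,
then a nonzero one has $f=0$, so two phases equal $\pi$. This forces $f=0$ for
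all even solutions, and so the third phase is $\pi$ as well. Similarly, two odd
solutions force all phases to be $0$. So $\Delta$ is contained in these two
points.

At either point, $K$ has dimension $3$ and $q_e=f^2+g_e^2$. The linear part of
$M$ in a direction $y$ is $(\sum_ey_e)f^2+\sum_ey_eg_e^2$. For $y\ne0$ its
corank is at most $1$, since $y_1+y_2+y_3$ and $y_1y_2+y_2y_3+y_3y_1$ have no
other common real zero. Hence $X_s$ lies between two neighborhoods of $\Delta$
with radii comparable to $s$. Finally, $\tau(\theta)\le s$ implies that
$\theta\in X_{Cs}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{volumes}, Proposition~\ref{crossings} and Lemma~\ref{theta}, the
function $\Phi(s)$ is bounded below by $cs$, $cs^2$ and $cs^2\log(1/s)$ in cases
(a), (b) and (c), respectively. So $P(s)\sim cs^\beta\log^m(1/s)$ by
Proposition~\ref{spacing}. Then $\Phi(s)$ and $W(s)/s$ are both comparable to
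$s^{\beta+1}\log^m(1/s)$.

By Proposition~\ref{upper} and Lemma~\ref{theta}, the function $W(s)/s$ is
bounded above by $Cs$, $Cs^2$ and $Cs^2\log^{n-1}(1/s)$, respectively. Hence
$(\beta,m)=(0,0)$ in case (a), $(\beta,m)=(1,0)$ in case (b), and $\beta=1$ with
$1\le m\le n-1$ in case (c).
\end{proof}

\section{Examples}

In this section, we compare the Main Theorem with the prediction of Barra and
Gaspard and show that its hypothesis on the degrees is needed.

\begin{exa}[Cubic graphs]
The tetrahedron, $K_{3,3}$, the Petersen graph and all other bridgeless simple
cubic graphs are robust. For each of them, the proportion of spacings below $s$
is asymptotic to a positive multiple of $s^2$.
\end{exa}

\begin{exa}[Trees]\label{trees}
The star with three edges is the only robust tree. So the linear law found for
it in \cite{BG00} fails for every other trivalent tree.

For these trees, as for all graphs in case (c), the set $\Delta$ has codimension
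exactly $3$. It contains a submanifold of codimension $3$ by
Proposition~\ref{crossings}(b). A submanifold of codimension $2$ would give
$\vol X_s\ge cs^2$ by Lemma~\ref{model}, contradicting \eqref{volumes}. Thus the
dimension of the singular set does not decide whether the linear law holds.
\end{exa}

\begin{exa}[Doubled triangle]\label{doubled}
Let $G$ be a triangle with every edge doubled. Let $Y\subseteq\TT$ be the
submanifold of codimension $4$ on which parallel edges have a common phase
$\psi_j$, close to $2\pi/3$, with $\psi_1+\psi_2+\psi_3=2\pi$. Since
$\sin\psi_j\ne0$, a solution is determined on each edge by its end values. So it
agrees on parallel edges, and it is a solution on a circle of length $2\pi$.
Thus $K$ has the basis $\cos,\sin$, in which every $q_e$ is the identity matrix.

By Lemma~\ref{model}, the trace of $M$ has nonzero differential, and the
traceless part of $M$ vanishes to second order along $Y$. In suitable
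coordinates,
\[
\norm M\le C\bigl(\abs{y_1}+y_2^2+y_3^2+y_4^2\bigr).
\]
Hence $\vol X_s\ge cs^{5/2}$. By Proposition~\ref{spacing}, it follows that
$P(s)\ge c\sqrt s$ for small $s$.
\end{exa}

\begin{thebibliography}{BGS84}

\bibitem[Ati70]{Ati70}
M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions},
Comm. Pure Appl. Math. 23 (1970), 145--150.

\bibitem[AV23]{AV23}
L.~Alon and C.~Vinzant, \emph{Gap distributions of Fourier quasicrystals via
Lee--Yang polynomials}, arXiv:2307.13498.

\bibitem[BG00]{BG00}
F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum
graphs}, J. Statist. Phys. 101 (2000), 283--319.

\bibitem[BG26]{BG26}
G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models of quantum chaos: an
introduction and some recent applications}, arXiv:2604.12690.

\bibitem[BGS84]{BGS84}
O.~Bohigas, M.-J.~Giannoni and C.~Schmit, \emph{Characterization of chaotic
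quantum spectra and universality of level fluctuation laws}, Phys. Rev. Lett. 52
(1984), 1--4.

\bibitem[BM88]{BM88}
E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ.
Math. IH\'ES 67 (1988), 5--42.

\bibitem[BW10]{BW10}
G.~Berkolaiko and B.~Winn, \emph{Relationship between scattering matrix and
spectrum of quantum graphs}, Trans. Amer. Math. Soc. 362 (2010), 6261--6277.

\bibitem[CdV15]{CdV15}
Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the
Gau\ss{} map of the determinant manifold}, Ann. Henri Poincar\'e 16 (2015),
347--364.

\bibitem[CLR00]{CLR00}
G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des
sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem[Fri05]{Fri05}
L.~Friedlander, \emph{Genericity of simple eigenvalues for a metric graph},
Israel J. Math. 146 (2005), 149--156.

\bibitem[GA04]{GA04}
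S.~Gnutzmann and A.~Altland, \emph{Universal spectral statistics in quantum
graphs}, Phys. Rev. Lett. 93 (2004), 194101.

\bibitem[Hir64]{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[KS99]{KS99}
T.~Kottos and U.~Smilansky, \emph{Periodic orbit theory and spectral statistics
for quantum graphs}, Ann. Physics 274 (1999), 76--124.

\bibitem[Tem16]{Tem16}
M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic
spaces}, in: Nonarchimedean and Tropical Geometry, Springer, 2016, 195--285.

\bibitem[vNW29]{vNW29}
J.~von Neumann and E.~Wigner, \emph{\"Uber das Verhalten von Eigenwerten bei
adiabatischen Prozessen}, Phys. Z. 30 (1929), 467--470.

\end{thebibliography}

\end{document}
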